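# Exact convergence criteria and sharp rates for the distributed projection algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Morse, Nedić and Başar characterized uniform exponential convergence of a distributed solver for $Ax=b$ with equal neighbor weights. We prove that for arbitrary stochastic weights, on any time interval, the algorithm's contraction is comparable to an escape probability of a scalar Markov chain. The constants depend only on the equations. This gives necessary and sufficient conditions for both convergence and uniform exponential convergence, with no further assumption on the weights. For the original algorithm we determine the order of the worst-case convergence time, and exactly how fast the connectivity windows may grow. The convergence criterion extends to nonlinear paracontractions.

## 1. Setting and previous results

There are $m\ge2$ agents. Agent $i$ knows $C_i=\{x\in\mathbb R^n:A_ix=b_i\}$, and the solution set $C=\bigcap_iC_i$ is nonempty. Let $\Pi_i$ be the orthogonal projection onto $C_i$, and let $S(0),S(1),\dots$ be row-stochastic $m\times m$ matrices. A *run* starts at any time $s\ge0$, from any states $x_i(s)\in C_i$, and follows
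$$x_i(t+1)=\Pi_i\Big(\sum_jS_{ij}(t)x_j(t)\Big).\tag{1}$$

The graph at step $t$ has an arc $j\to i$ when $S_{ij}(t)>0$. The algorithm of [1, 2] is the case of *equal weights*: row $i$ of $S(t)$ is uniform on a neighbor set $\mathcal N_i(t)$ that contains $i$.

Call a nonempty set $E$ of agents *deficient* if $\bigcap_{i\in E}C_i\ne C$. These sets are called partially populated in [1]. Nonempty subsets of deficient sets are deficient. A graph is *$\mathcal D$-connected* if an arc enters every deficient set from outside.

The best previous results I know of are the following.

* **Exponential convergence.** Extending Mou, Liu and Morse [2], Liu, Morse, Nedić and Başar [1, Theorems 1, 2] treat equal weights. They prove that exponential convergence holds if and only if the graphs are repeatedly jointly $\mathcal D$-connected and, when the solution is not unique, repeatedly jointly rooted. As in their necessity proof, exponential convergence is understood uniformly in the starting time.
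* **Convergence.** Fullmer and Morse [3] replace $\Pi_i$ by paracontractions in a $p$-norm, $1<p<\infty$. They assume repeated joint strong connectivity, self-loops and finitely many weight values. Proskurnikov, Calafiore and Cao [4, Theorem 8] allow any norm and give more general sufficient conditions, of reciprocity type. Sufficient conditions for random networks appear in [5, 6].
* **Rates.** When every graph is strongly connected, the convergence-time bound from [1] is $m^{m(m-1)/2+O(1)}$ times a factor depending on $A$. Nedić and Liu [7] obtain rates for projected consensus when every graph is rooted, in terms of a positive lower bound on an absolute probability sequence.
* **Long windows.** For consensus without projections, Olshevsky and Tsitsiklis [8] give non-matching upper and lower bounds that are exponential in the window length. Sufficient conditions allowing slowly growing windows appear in [9, 10].

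## 2. New results

Until Theorem 5, assume that some set is deficient, since otherwise every state is already a solution. Let $d\le m-1$ be the largest size of a deficient set.

Translate so that $0\in C$. Put
$$H=C^\perp,\qquad L_i=C_i\cap H,\qquad L_E=\bigcap_{i\in E}L_i.$$
Then $E$ is deficient exactly when $L_E\neq\{0\}$. Fix $\chi\in(0,1]$ such that
$$\chi\operatorname{dist}(z,L_E)\le\max_{i\in E}\operatorname{dist}(z,L_i)\qquad(z\in H,\ E\ne\emptyset).\tag{2}$$
Such a $\chi$ exists because both sides define norms on $H/L_E$.

Let $e(t)=\max_i\operatorname{dist}(x_i(t),C)$. Let $\rho(t,s)$ be the least number such that $e(t)\le\rho(t,s)e(s)$ for all runs starting at $s$. Write $S_E(t)$ for the principal submatrix on $E$, and define
$$\sigma_E(t,s)=\|S_E(t-1)\cdots S_E(s)\|_\infty,\qquad \sigma(t,s)=\max_{E\text{ deficient}}\sigma_E(t,s),$$
where $\|\cdot\|_\infty$ is the largest row sum. The number $\sigma$ depends on the equations only through the list of deficient sets.

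**Theorem 1 (comparison).** For all stochastic matrices $S(\cdot)$ and all $t\ge s$,
$$2(\chi/4)^{2d}\,\big(1-\sigma(t,s)\big)\ \le\ 1-\rho(t,s)\ \le\ 2\big(1-\sigma(t,s)\big).$$

The constants depend neither on the weights nor on $t-s$. This is what allows vanishing weights, zero diagonal entries and unbounded gaps in communication.

Put $S(t,s)=S(t-1)\cdots S(s)$. Let $\delta(t,s)$ be its Dobrushin coefficient, that is, half the largest $\ell_1$ distance between two of its rows. Call the weights

* *escaping* if $\sigma(t,s)\to0$ as $t\to\infty$, for every $s$;
* *uniformly escaping* if $\sup_s\sigma(s+T,s)<1$ for some $T$.

Define *ergodic* and *uniformly ergodic* in the same way, with $\delta$ in place of $\sigma$.

**Theorem 2 (exact criteria).** Let the stochastic matrices be arbitrary.

1. Every run has $e(t)\to0$ if and only if the weights are escaping.
2. There are $K$ and $\lambda<1$ with $e(t)\le K\lambda^{t-s}e(s)$ for all runs if and only if the weights are uniformly escaping.
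3. Suppose the solution is not unique. Every run converges to a common solution if and only if the weights are escaping and ergodic. This convergence is uniformly exponential if and only if they are uniformly escaping and uniformly ergodic.

For equal weights, uniform escape is equivalent to repeated joint $\mathcal D$-connectivity (see Section 4). Uniform ergodicity is then equivalent to repeated joint rootedness, by the classical consensus theorem used in [1]. Thus Theorem 2 contains both main theorems of [1].

The next two theorems concern the original, equal-weight algorithm. Let $l(\cdot)$ be a nondecreasing function with positive integer values. A graph sequence is *$l$-connected* if, for every $t$, the union of the graphs at steps $t,\dots,t+l(t)-1$ is $\mathcal D$-connected. Repeated joint $\mathcal D$-connectivity is equivalent to $l$-connectivity for some constant $l$.

For constant $l$, let $\mathcal T(l)$ be the least $T$ such that $\rho(s+T,s)\le\frac12$ for all $s$ and all $l$-connected sequences. Define
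$$\kappa=\min_{\substack{F\ne\emptyset\text{ not deficient}\\ z\in H,\ |z|=1}}\ \max_{i\in F}\operatorname{dist}(z,L_i),\qquad
\beta=\min_{\substack{E\text{ deficient},\ |E|=d\\ z\in L_E,\ |z|=1}}\ \max_{1\le i\le m}\operatorname{dist}(z,L_i).$$
Then $\chi\le\kappa\le\beta\le1$.

**Theorem 3 (worst-case time).** With equal weights, for every system and every $l\ge1$,
$$\frac{l\,(d!)^l}{4\beta^2}\ \le\ \mathcal T(l)\ \le\ 24\,d^2(d+1)\,\frac{l\,(d!)^l}{\kappa^2}.$$
In particular, $\mathcal T(l)=\Theta\big(l(d!)^l\big)$ for every fixed system. If $A$ is an invertible $m\times m$ matrix with unit rows, one per agent, then
$$\frac1{4m}\ \le\ \frac{\mathcal T(l)}{l\,((m-1)!)^l\,\|A^{-1}\|_2^2}\ \le\ 24m^4.$$

For $l=1$, this replaces $m^{m(m-1)/2}$ by $d!\le(m-1)!$, up to polynomial factors, and shows that the factorial is unavoidable.

**Theorem 4 (exact threshold for growing windows).** Use equal weights and let $d\ge2$. Then $e(t)\to0$ for all runs on all $l$-connected sequences if and only if
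$$\sum_{t\ge0}\frac1{l(t)\,(d!)^{l(t)}}=\infty.\tag{3}$$
If the sum is finite, convergence fails for some run starting at time $0$. For $l(t)=\lceil a\ln(t+2)\rceil$ with $a>0$, condition (3) holds exactly when $a\le1/\ln(d!)$.

Finally, let $\|\cdot\|$ be the $p$-norm on $\mathbb R^n$, with $1<p<\infty$. A continuous map $M_i:\mathbb R^n\to\mathbb R^n$ with fixed-point set $C_i$ is a *paracontraction* if
$$\|M_ix-w\|<\|x-w\|\qquad(w\in C_i,\ x\notin C_i).$$
For $p=2$, examples include projections onto closed convex sets and proximal maps. Assume $C=\bigcap_i C_i\neq\emptyset$. Define deficient sets, $e(t)$ and escape as before, with $\sigma=0$ if no set is deficient.

**Theorem 5 (nonlinear criterion).** Replace $\Pi_i$ in (1) by $M_i$, and allow arbitrary initial states and arbitrary stochastic matrices.

1. Every run has $e(t)\to0$ if and only if the weights are escaping.
2. Suppose $C$ has more than one point. Every run converges to a common point of $C$ if and only if the weights are escaping and ergodic.

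This replaces the sufficient condition of [3] by a necessary and sufficient one, for the same class of maps. It does not cover the other norms allowed in [4].

## 3. Proofs of Theorems 1 and 2

Let $P_i$ be the orthogonal projection of $H$ onto $L_i$. Write $x_i=y_i+c_i$ with $y_i\in L_i$ and $c_i\in C$. As in [1], the iteration splits:
$$y_i(t+1)=P_i\sum_jS_{ij}(t)y_j(t),\qquad c_i(t+1)=\sum_jS_{ij}(t)c_j(t).\tag{4}$$
We have $e(t)=\max_i|y_i(t)|$. Each of $\rho,\sigma_E,\sigma,\delta$ lies in $[0,1]$ and is submultiplicative over adjacent time intervals.

The *backward chain* from $(v,t)$ is the Markov chain $X_t=v,X_{t-1},\dots,X_s$ with
$$\mathbb P(X_r=j\mid X_{r+1}=i)=S_{ij}(r).$$
Thus $\sigma_E(t,s)$ is the maximum over $v$ of the probability that the chain stays in $E$ throughout. Iterating (4) gives a probabilistic form of the route expansion of [2]:
$$y_v(t)=\mathbb E\big[P_{X_t}\cdots P_{X_s}\,y_{X_s}(s)\big].\tag{5}$$

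For a unit vector $z\in L_v$, put $z_t=z$ and $z_r=P_{X_r}z_{r+1}$. By Pythagoras' theorem, the total loss is
$$\Lambda:=1-|z_s|^2=\sum_{r=s}^{t-1}|z_{r+1}-z_r|^2.\tag{6}$$
The projections are self-adjoint, so (5) gives
$$\langle z,y_v(t)\rangle=\mathbb E\langle z_s,y_{X_s}(s)\rangle\le e(s)\,\mathbb E\sqrt{1-\Lambda}\le e(s)\big(1-\tfrac12\mathbb E\Lambda\big).$$
Since $y_v(t)\in L_v$, it follows that
$$1-\rho(t,s)\ \ge\ \tfrac12\inf\{\mathbb E\Lambda:\ 1\le v\le m,\ z\in L_v,\ |z|=1\}.\tag{7}$$

**Lemma 6.** For every unit vector $z\in L_v$ there is a deficient set $E\ni v$ such that $\Lambda\ge4(\chi/4)^{2d}$ on every path that leaves $E$, whatever its length.

The idea of trapping an orbit near a common fixed point is classical [11], and regularity of all subfamilies, as in (2), was used by Bauschke [12]. Here we need a single set $E$ that works for all paths.

*Proof.* For $0\le k\le d$, put
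$$R_k=\chi(\chi/4)^k,\qquad E_k=\{i:\operatorname{dist}(z,L_i)<R_k\}.$$
By (2), $\operatorname{dist}(z,L_{E_0})<1$. Hence $L_{E_0}\neq\{0\}$, so $E_0$ is deficient and $|E_0|\le d$. Since $E_0\supseteq\dots\supseteq E_d\ni v$, there is $k\le d-1$ with $E_k=E_{k+1}$. Let $E$ be this set.

By (2), some $w\in L_E$ satisfies $|z-w|\le R_{k+1}/\chi=R_k/4$. Each $P_i$ with $i\in E$ fixes $w$ and is nonexpansive. So as long as the path has stayed in $E$, we have $|z_r-w|\le R_k/4$, and hence $|z_r-z|\le R_k/2$.

Let $j$ be the first state outside $E$. Since $\operatorname{dist}(z,L_j)\ge R_k$, the projection $P_j$ moves the current vector by at least
$$R_k/2\ge R_{d-1}/2=2(\chi/4)^d.$$
Now apply (6). ∎

**Proof of Theorem 1.** The chain leaves the set of Lemma 6 with probability at least $1-\sigma(t,s)$. With (7), this gives the left inequality.

For the right inequality, choose $E$ and $v\in E$ attaining $\sigma=\sigma(t,s)$, and a unit vector $w\in L_E$. Start from $y_i(s)=P_iw$, so that $e(s)=1$. In (5), paths that stay in $E$ contribute $w$, and all other paths contribute vectors of norm at most $1$. Therefore
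$$\rho(t,s)\ge\langle w,y_v(t)\rangle\ge\sigma-(1-\sigma).\qquad∎$$

**Proof of Theorem 2.** Let $f$ be a submultiplicative function of time intervals with values in $[0,1]$. Concatenating intervals shows two things.

* We have $f(t,s)\to0$ for every $s$ if and only if there is $\varepsilon>0$ such that every $s$ admits a $t>s$ with $f(t,s)\le1-\varepsilon$.
* A bound $f(t,s)\le K\lambda^{t-s}$ with $\lambda<1$ holds if and only if $\sup_sf(s+T,s)<1$ for some $T$.

By Theorem 1, each of these conditions holds for $\rho$ exactly when it holds for $\sigma$. This proves parts 1 and 2.

For part 3, the two recursions in (4) have independent initial states, and $C\ne\{0\}$. The convex hulls of the $c_i(t)$ are nested. The worst-case ratio of their diameters at times $t$ and $s$ is $\delta(t,s)$, by the standard characterization of the Dobrushin coefficient. So the $c_i$ always reach a common limit exactly when the weights are ergodic, and they do so uniformly exponentially exactly when the weights are uniformly ergodic. Combine this with parts 1 and 2. ∎

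## 4. Equal weights: the upper bound

In this section the weights are equal and the graph sequence is $l$-connected. Given $s$, put
$$s_0=s,\qquad s_{k+1}=s_k+l(s_k),\qquad t=s_d,\qquad \ell=l(t).$$
Then $t-s\le d\ell$.

A *move* of the chain is a step at which its state changes. Only moves contribute to (6). By Cauchy–Schwarz, if there are $N\ge1$ moves between times $r$ and $r'$, then
$$\Lambda\ge|z_r-z_{r'}|^2/N.\tag{8}$$
We therefore refine the usual flooding argument for consensus (see, for example, [10]) by charging for moves.

Fix a deficient set $E$, and put $\theta=d/(d+1)\ge\frac12$. For the chain from $(i,r)$, let $N$ be the number of moves until it is first outside $E$. Set $N=\infty$ if it stays in $E$ down to time $s$. Define $q_i(r)=\mathbb E\,\theta^N$.

**Lemma 7.** There is $r\in(s,t]$ such that
$$\min_iq_i(r)\ge\frac1{3(d+1)(d!)^\ell}.$$

*Proof.* For $i\notin E$ we have $q_i\equiv1$. For $i\in E$ we have $q_i(s)=0$ and
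$$q_i(r+1)=\frac1{|\mathcal N_i(r)|}\Big(q_i(r)+\theta\sum_{j\in\mathcal N_i(r)\setminus\{i\}}q_j(r)\Big).$$

The sets $U(r)=\{i:q_i(r)=0\}\subseteq E$ are nonincreasing in $r$. If $U(r)$ is nonempty, it is deficient, so an arc enters it within $l(r)$ steps. Thus $U(r+l(r))\subsetneq U(r)$. It follows that $U(t)=\emptyset$, and that each positive value of $|U|$ lasts for at most $\ell$ steps.

Let $a(r)=\min_{i\notin U(r)}q_i(r)$, and suppose $|U(r)|=h\ge1$.

* If $i\in E\setminus U(r)$ has $k$ neighbors outside $U(r)$ other than itself, then, since $\theta\ge1/(h+1)$,
$$q_i(r+1)\ge\frac{1+k\theta}{1+k+h}\,a(r)\ge\frac{a(r)}{h+1}.$$
* If $i\in U(r)$ has $k\ge1$ neighbors outside $U(r)$, then
$$q_i(r+1)\ge\frac{k\theta}{k+h}\,a(r)\ge\frac{\theta\, a(r)}{h+1}.$$

So each step multiplies $a$ by at least $1/(h+1)$, with an extra factor $\theta$ only when $U$ shrinks. Moreover $a=1$ as long as $U=E$, so only one step with $h=|E|$ counts. At the first time $r$ with $U(r)=\emptyset$,
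$$a(r)\ge\frac{\theta^{|E|}}{|E|+1}\prod_{h=1}^{|E|-1}(h+1)^{-\ell}\ge\frac{\theta^d}{(d+1)(d!)^\ell}.$$
Finally, $\theta^d=(1+1/d)^{-d}>1/3$. ∎

Since $q_i(r)$ is at most the probability of leaving $E$, Lemma 7 shows that $l$-connectivity with constant $l$ implies uniform escape. Conversely, $\sigma(s+T,s)<1$ forces an arc into every deficient set during that interval. This proves the equivalence stated after Theorem 2.

**Proposition 8.** With $s,t,\ell$ as above,
$$\rho(t,s)\le1-\frac{\kappa^2}{24\,d(d+1)(d!)^\ell}.$$

*Proof.* Fix $v$ and a unit vector $z\in L_v$. By (7), it suffices to prove
$$\mathbb E\Lambda\ge\eta:=\frac{\kappa^2}{12\,d(d+1)(d!)^\ell}.$$
The set $E=\{i:\operatorname{dist}(z,L_i)<\kappa\}$ contains $v$, and it is deficient by the definition of $\kappa$. Take the time $r$ that Lemma 7 gives for this $E$. Condition on $X_t,\dots,X_r$, which determine $z_r$.

*Case 1: $|z_r-z|\ge\kappa/2$.* By (8), $\Lambda\ge\kappa^2/(4d\ell)$. If $d\ge2$, this is at least $\eta$, because $\ell\le(d!)^\ell$. If $d=1$, then $E=\{v\}$, and the first move alone contributes at least $\kappa^2\ge\eta$.

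*Case 2: $|z_r-z|<\kappa/2$.* Then $X_r\in E$, because $z_r\in L_{X_r}$. Suppose the chain next leaves $E$ at time $r'\ge s$, after $N$ further moves. Then $|z_{r'}-z|\ge\kappa$, so $|z_{r'}-z_r|\ge\kappa/2$. Since $N\theta^N\le\sum_{k\ge1}\theta^k=d$, inequality (8) gives
$$\Lambda\ge\frac{\kappa^2}{4N}\ge\frac{\kappa^2\theta^N}{4d}.$$
The last bound also holds when $N=\infty$. By the Markov property and Lemma 7, the conditional expectation of $\Lambda$ is at least $\kappa^2q_{X_r}(r)/(4d)\ge\eta$. ∎

## 5. Equal weights: a matching slow sequence

Choose $E$ and $z\in L_E$ attaining $\beta$, and label the agents so that $E=\{1,\dots,d\}$. Put $t_0=0$, $l_j=l(t_j)$ and $t_{j+1}=t_j+l_j$. Call the steps $t_j$ *special*, and define
$$\mathcal N_h(r)=\begin{cases}\{1,\dots,\min(h+1,m)\},& r\text{ special},\\ \{1,\dots,h\},&\text{otherwise.}\end{cases}$$
The special graphs are strongly connected. If $t_j<r\le t_{j+1}$, then $r+l(r)-1\ge t_{j+1}$. So every window contains a special step, and the sequence is $l$-connected.

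**Lemma 9.** On this sequence, the run starting from $y_i(s)=P_iz$ has $e(s)=1$ and satisfies, for all $t\ge s$,
$$|y_1(t)-z|^2\le\beta^2\sum_{j:\ s\le t_j<t}(d!)^{-l_j}.$$

*Proof.* For every $u\in H$,
$$|P_iu-z|^2=|P_i(u-z)|^2+\operatorname{dist}(z,L_i)^2\le|u-z|^2+\beta^2\,\mathbf 1_{\{i>d\}}.$$
Apply this along each path of the chain from $(1,t)$. By (5) and Jensen's inequality,
$$|y_1(t)-z|^2\le\beta^2\sum_{r=s}^t\mathbb P(X_r>d).\tag{9}$$

Put $\mu_k(r)=\mathbb E\binom{X_r-1}{k}$. Then $\mu_0=1$, $\mu_k(t)=0$ for $k\ge1$, and $\mathbb P(X_r>d)\le\mu_d(r)$. The identity
$$\frac1h\sum_{i=1}^h\binom{i-1}k=\frac1{k+1}\binom{h-1}k$$
and Pascal's rule give, for $k\ge1$,
$$(k+1)\,\mu_k(r)\le\mu_k(r+1)+\mathbf 1_{\{r\text{ special}\}}\,\mu_{k-1}(r+1).\tag{10}$$

For $s\le t_j<t$, let $\nu_k(j)=\mu_k(t_j+1)$. For the last such $j$, we have $\nu_k(j)=0$ for all $k\ge1$. For the others, applying (10) at the $l_j$ steps $t_{j+1},\dots,t_j+1$ gives
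$$\nu_k(j)\le(k+1)^{-l_j}\big(\nu_k(j+1)+\nu_{k-1}(j+1)\big).$$

Define $b_0(\ell)=1$ and $b_k(\ell)=\prod_{h=2}^{k+1}(h^\ell-1)^{-1}$. These numbers are nonincreasing in $\ell$ and satisfy
$$b_k(\ell)=(k+1)^{-\ell}\big(b_k(\ell)+b_{k-1}(\ell)\big).$$
Since $l_{j+1}\ge l_j$, downward induction on $j$ gives $\nu_k(j)\le b_k(l_j)$. Using $h^\ell-1\ge h^\ell(1-1/h)$, we obtain
$$\nu_{d-1}(j)\le d\,(d!)^{-l_j}.$$

Now sum (10) with $k=d$ over $s\le r<t$. Since $\mu_d(t)=0$,
$$d\sum_{r=s}^t\mu_d(r)\le\sum_{s\le t_j<t}\nu_{d-1}(j)\le d\sum_{s\le t_j<t}(d!)^{-l_j}.$$
Substituting into (9) finishes the proof. ∎

**Proof of Theorem 3.** For constant $l$ we have $t_j=jl$. Apply Lemma 9 with $s=1$ and $t=1+T$. If $\rho(1+T,1)\le\frac12$, then
$$\tfrac14\le|y_1(t)-z|^2\le\beta^2\,(T/l)\,(d!)^{-l}.$$
This is the lower bound.

For the upper bound, put $B=24d(d+1)(d!)^l/\kappa^2\ge48$. By Proposition 8, every block of $dl$ steps contracts the error by a factor at most $1-1/B$. So $\lceil B\ln2\rceil\le B$ blocks halve it.

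In the square case, $d=m-1$ and $\operatorname{dist}(z,L_i)=|(Az)_i|$. Hence
$$\kappa=\min_{|z|=1}\|Az\|_\infty\ge\frac1{\sqrt m\,\|A^{-1}\|_2}.$$
If $E$ omits only agent $j$, then $L_E$ is spanned by the $j$th column $u_j$ of $A^{-1}$. Therefore
$$\beta^{-2}=\max_j|u_j|^2\ge\|A^{-1}\|_2^2/m.$$
Substitute these into the general bounds. ∎

**Proof of Theorem 4.** The terms of (3) with $t_j\le t<t_{j+1}$ sum to at most $(d!)^{-l_j}$, with equality when $l_{j+1}=l_j$. The indices with $l_{j+1}>l_j$ have distinct values $l_j$. Since $d!\ge2$, the sum of $(d!)^{-l_j}$ over those indices is finite. Thus (3) is equivalent to $\sum_j(d!)^{-l_j}=\infty$.

Suppose this series diverges. By monotonicity, $\sum_k(d!)^{-l_{kd}}=\infty$. Applying Proposition 8 to the successive intervals $[t_{(k-1)d},t_{kd}]$ shows that $e(t)\to0$ for every run.

Suppose it converges. Choose $J$ with $\sum_{j\ge J}(d!)^{-l_j}\le\frac14$, and put $s=t_J$. The run in Lemma 9 has $|y_1(t)|\ge\frac12$ for all $t\ge s$.

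To extend this run back to time $0$, replace the graphs before time $s$ by a directed cycle with self-loops. This preserves $l$-connectivity. Each replaced step acts on $\prod_iL_i$ by
$$y_i\mapsto\tfrac12(y_i+P_iy_{i-1}),$$
with indices modulo $m$. A vector in the kernel satisfies $y_i=-P_iy_{i-1}$. The norms $|y_i|$ are then nonincreasing around the cycle, hence equal. This forces $y_i=-y_{i-1}$, so every $y_i$ lies in $\bigcap_jL_j=\{0\}$. The step is therefore invertible, and the required state at time $s$ is reached from some state at time $0$.

For $l(t)=\lceil a\ln(t+2)\rceil$, the terms of (3) are comparable to $t^{-a\ln(d!)}/\ln t$, which gives the last assertion. ∎

## 6. Proof of Theorem 5

Translate so that $0\in C$, and put $F(x)=\|x\|^p$. Fixed-point sets of paracontractions are closed and convex [3, Proposition 2]. Hence $\operatorname{dist}(\cdot,C)$ is convex, and no $M_i$ increases it. In particular, $e(t)$ is nonincreasing. So is $\max_i\|x_i(t)\|$, and every run is bounded.

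Formula (5) is no longer available. We use instead convex Lyapunov functions that detect small balls.

**Lemma 10.** Fix $w\in\mathbb R^n$. For every sufficiently small $R>0$ there is $\varepsilon>0$ such that, with
$$g(x)=\big(R^p-F(x-w)\big)_+^3,$$
the function $V=F-\varepsilon g$ is convex and satisfies $V(M_ix)\le V(x)$ for all $i$ and $x$.

*Proof.* Let $B$ be the closed ball of radius $R$ about $w$. Take $R$ so small that $B$ misses every $C_i$ not containing $w$, and $R<|w_k|/2$ for every nonzero coordinate $w_k$.

*Monotonicity.* We always have $F(M_ix)\le F(x)$. If $w\in C_i$, then $g(M_ix)\ge g(x)$. The same holds if $x\notin B$, because then $g(x)=0$.

In the remaining case, $w\notin C_i$ and $x\in B$. The continuous function $F-F\circ M_i$ is positive on the compact set $B$. For small $\varepsilon$, it therefore exceeds $\varepsilon R^{3p}=\varepsilon\max g$ on $B$, which suffices.

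*Convexity.* The function $V$ is $C^1$, and it is $C^2$ off the hyperplanes $x_k=0$ and $x_k=w_k$. Off these hyperplanes,
$$\nabla^2F(x)=p(p-1)\operatorname{diag}\big(|x_k|^{p-2}\big).$$
Outside $B$ we have $\nabla^2g=0$. Inside $B$, put $u=(\nabla F)(x-w)$. Convexity of $F$ and Cauchy–Schwarz give
$$\nabla^2g(x)\preceq6R^p\,uu^{\mathsf T}\preceq6R^p\,np^2\operatorname{diag}\big(|x_k-w_k|^{2p-2}\big).$$
The ratio $|x_k-w_k|^{2p-2}/|x_k|^{p-2}$ is bounded there. Indeed, it equals $|x_k|^p$ if $w_k=0$, and otherwise $|x_k|$ lies between $|w_k|/2$ and $3|w_k|/2$.

So for small $\varepsilon$ we have $\nabla^2V\succeq0$ off the hyperplanes. Since $V$ is $C^1$, it is convex on every line not contained in one of them. By continuity it is convex everywhere. ∎

### Escape implies $e(t)\to0$

Fix a run starting at time $s$.

*Step 1: a chain on an infinite time interval.* We use the classical construction of an absolute probability sequence, due to Kolmogorov and Blackwell (see [7]). Let agent $i_t$ attain $e(t)$. Along a diagonal subsequence of times $t$, row $i_t$ of $S(t,r)$ converges to a probability vector $\pi(r)$, for every $r\ge s$. These vectors satisfy $\pi(r)=\pi(r+1)S(r)$.

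By Kolmogorov's extension theorem, there is a process $(X_r)_{r\ge s}$ with marginals $\pi(r)$ and
$$\mathbb P(X_r=j\mid\mathcal G_{r+1})=S_{X_{r+1},j}(r),$$
where $\mathcal G_r$ is generated by $X_r,X_{r+1},\dots$. Put $Z_r=x_{X_r}(r)$ and $Y_r=\mathbb E[Z_r\mid\mathcal G_{r+1}]$. The iteration says that
$$Z_{r+1}=M_{X_{r+1}}Y_r.$$
Also $e(t)\le\sum_jS(t,r)_{i_tj}\operatorname{dist}(x_j(r),C)$. Passing to the limit along the subsequence gives
$$\lim_{t\to\infty}e(t)\le\mathbb E\operatorname{dist}(Z_r,C)\qquad\text{for every }r\ge s.\tag{11}$$

*Step 2: $Z_r$ converges almost surely.* Let $V$ be $F$ or a function from Lemma 10. Then
$$V(Z_{r+1})\le V(Y_r)\le\mathbb E[V(Z_r)\mid\mathcal G_{r+1}].\tag{12}$$
So $V(Z_r)$ is a bounded reverse submartingale, and it converges almost surely. By subtraction, $g(Z_r)$ converges almost surely for each $g$ in Lemma 10.

For each integer $k\ge1$, cover $\mathbb R^n$ by countably many open balls from Lemma 10 of radius less than $1/k$. Almost surely, $g(Z_r)$ converges for all these balls simultaneously. If such a ball contains a cluster point of $(Z_r)$, then the limit of its $g(Z_r)$ is positive, so $Z_r$ eventually stays in that ball. The sequence is bounded, so it has a cluster point, and it is therefore Cauchy. Call its limit $Z$.

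*Step 3: $Z\in C$ almost surely.* By (12), the nonnegative variables $F(Y_r)-F(Z_{r+1})$ have expectations at most $\mathbb EF(Z_r)-\mathbb EF(Z_{r+1})$. These bounds are summable, so the variables tend to $0$ almost surely.

Let $I$ be the set of states that $(X_r)$ visits infinitely often, and let $i\in I$. Choose a subsequence along which $X_{r+1}=i$ and $Y_r$ converges, say to $y$. Then $Z=M_iy$ and $F(y)=F(M_iy)$. The paracontraction property forces $y\in C_i$, so $Z=y\in C_i$.

For every deficient set $E$ and every $r\ge s$, escape gives
$$\mathbb P(X_k\in E\text{ for all }k\ge r)\le\lim_{t\to\infty}\sigma_E(t,r)=0.$$
Hence $I$ is almost surely not deficient, and $Z\in\bigcap_{i\in I}C_i=C$. Bounded convergence in (11) now gives $e(t)\to0$.

### Escape is necessary

Suppose the weights are not escaping. Then $\sigma_E(t,s)$ decreases to some $a>0$, for some $s$ and some deficient set $E$. By submultiplicativity,
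$$\inf_{t\ge r}\sigma_E(t,r)\ge\frac a{\sigma_E(r,s)}\longrightarrow1\qquad(r\to\infty).$$

Take $w\in\big(\bigcap_{i\in E}C_i\big)\setminus C$, and start all agents at $w$ at time $r$. Then $\|x_j(t)-w\|\le2\|w\|$ for all $j$ and $t\ge r$. For $i\in E$ we also have
$$\|x_i(t+1)-w\|\le\sum_jS_{ij}(t)\|x_j(t)-w\|.$$
By induction, for $i\in E$,
$$\|x_i(t)-w\|\le2\|w\|\Big(1-\big[S_E(t-1)\cdots S_E(r)\mathbf 1\big]_i\Big).$$
Thus $\min_i\|x_i(t)-w\|\le2\|w\|(1-\sigma_E(t,r))$. For large $r$, this is at most $\frac12\operatorname{dist}(w,C)$ for all $t\ge r$. So $e(t)\not\to0$, which proves part 1.

### Agreement

Suppose $C$ has more than one point. For initial states in the convex set $C$, the iteration is plain averaging. Taking initial states on a segment in $C$ shows that ergodicity is necessary. Escape is necessary by part 1.

Conversely, assume the weights are escaping and ergodic, and use the process constructed above. The vector $\pi(r)=\pi(t)S(t,r)$ is a convex combination of the rows of $S(t,r)$. By ergodicity, every row therefore tends to $\pi(r)$ as $t\to\infty$. Hence $\mathbb E[Z_r\mid X_t]\to\mathbb EZ_r$ uniformly, and
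$$\mathbb E\langle Z_r,Z\rangle=\lim_{t\to\infty}\mathbb E\langle Z_r,Z_t\rangle=\langle\mathbb EZ_r,\mathbb EZ\rangle.$$
Letting $r\to\infty$ shows that $Z$ has variance zero. So $Z$ is almost surely a constant $w\in C$.

Finally, for every $i$ and every $r\ge s$,
$$\limsup_{t\to\infty}\|x_i(t)-w\|\le\lim_{t\to\infty}\sum_jS(t,r)_{ij}\|x_j(r)-w\|=\mathbb E\|Z_r-w\|.$$
The right side tends to $0$ as $r\to\infty$, so every agent converges to $w$. ∎

## References

1. J. Liu, A. S. Morse, A. Nedić, T. Başar, *Exponential convergence of a distributed algorithm for solving linear algebraic equations*, arXiv:1701.00554.
2. S. Mou, J. Liu, A. S. Morse, *A distributed algorithm for solving a linear algebraic equation*, arXiv:1503.00808.
3. D. Fullmer, A. S. Morse, *A distributed algorithm for computing a common fixed point of a finite family of paracontractions*, arXiv:1703.05233.
4. A. V. Proskurnikov, G. C. Calafiore, M. Cao, *Recurrent averaging inequalities in multi-agent control and social dynamics modeling*, arXiv:1910.14465.
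5. P. Yi, J. Lei, J. Chen, Y. Hong, G. Shi, *Distributed linear equations over random networks*, arXiv:2008.09795.
6. Y. Qin, M. Cao, B. D. O. Anderson, *Lyapunov criterion for stochastic systems and its applications in distributed computation*, arXiv:1902.04332.
7. A. Nedić, J. Liu, *Lyapunov approach to consensus problems*, arXiv:1407.7585.
8. A. Olshevsky, J. N. Tsitsiklis, *Convergence speed in distributed consensus and control*, arXiv:math/0612682.
9. J. Lorenz, *Convergence to consensus in multiagent systems and the lengths of inter-communication intervals*, arXiv:1101.2926.
10. A. Olshevsky, I. Ch. Paschalidis, A. Spiridonoff, *Fully asynchronous push-sum with growing intercommunication intervals*, arXiv:1802.08634.
11. L. Elsner, I. Koltracht, M. Neumann, *Convergence of sequential and asynchronous nonlinear paracontractions*, Numer. Math. 62 (1992).
12. H. H. Bauschke, *A norm convergence result on random products of relaxed projections in Hilbert space*, Trans. Amer. Math. Soc. 347 (1995).
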